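\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\st}{\mathrm{st}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\head}[1]{\vspace{8pt}\noindent{\bf #1}\ }
\newcommand{\pf}{\vspace{4pt}{\em Proof}: }
\newcommand{\rem}{\vspace{8pt}\noindent{\em Remark}: }
\newcommand{\step}[1]{\vspace{6pt}\noindent{\em #1}\ }

\begin{document}
\title{Supersymmetric Modified Korteweg-de Vries Equation: Theta Functions and the Periodic Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theta function solutions of arbitrary genus, with any number of free odd
parameters, are constructed for the bilinear form of the $N=1$ supersymmetric
modified Korteweg-de Vries equation. Their phases are shown to be exactly linear
in space and time, and the nilpotent corrections to the frequencies are computed.
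Every smooth periodic solution with real body is proved to be a limit of periodic
solutions of this kind.
\end{abstract}

\section{Introduction}
The periodic theory of the Korteweg-de Vries (KdV) equation and of its modified
version (MKdV) rests on the finite-gap solutions. They are given by Riemann theta
functions, their phases move linearly, and they approximate every periodic
solution \cite{bbeim,gh,mo,kp}. We will establish these three properties for the
$N=1$ supersymmetric MKdV (sMKdV) equation of Mathieu \cite{mathieu} and of
Yamanaka and Sasaki \cite{sasaki},
\begin{equation}\label{smkdv}
\Psi_t+\Psi_{xxx}-3\Psi({\cal D}\Psi_x)({\cal D}\Psi)-3({\cal D}\Psi)^2\Psi_x=0,
\end{equation}
in which $\Psi(x,\theta,t)$ is odd and ${\cal D}=\partial_\theta+\theta\partial_x$.

Liu, Hu and Zhang \cite{lhz} showed that $\Psi={\cal D}\ln(g/f)$ solves
(\ref{smkdv}) whenever
\begin{equation}\label{bi}
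(D_t+D_x^3)(g\cdot f)=0,\qquad SD_x(g\cdot f)=0,
\end{equation}
where $D_x,D_t$ are Hirota derivatives and $S$ is the Hirota derivative
associated with ${\cal D}$. They also obtained a B\"acklund transformation (BT), a
Lax operator, and the one- and two-soliton solutions. The soliton theory of such
systems is now well developed. It includes Pfaffian and superdeterminant formulas
for the supersymmetric KdV equation \cite{lm,ln}, a loop superalgebra formulation
with dressing and B\"acklund transformations for the sMKdV hierarchy
\cite{agz,gyz,aguirre}, and a classification of bilinear equations by the
three-soliton condition \cite{dj}.

Much less is available for periodic solutions. Luo and Fan \cite{lf} found
quasi-periodic waves of (\ref{smkdv}) by the bilinear method with theta
functions. This direct method leads to $2^d$ constraints for $d$ phases, and in
\cite{fan} it is carried out for one and two phases over a Grassmann algebra with
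one generator. Ren {\em et al.} \cite{ren} reduced the travelling waves with two
generators to quadratures. Super curves provide solutions of super KP hierarchies
\cite{br}, but we know of no published construction of this kind for
(\ref{smkdv}). The difficulty is that a real periodic fermion field contains each
Bloch mode together with its conjugate. The two are in resonance, and the
expansion in Grassmann generators acquires terms that grow with $x$ and $t$.

Our aim is to treat this resonance exactly. We prove two theorems.
\begin{itemize}
\item For every smooth hyperelliptic curve and any number $m$ of resonant pairs,
the system (\ref{bi}) has a closed form solution in theta functions with $2m$
free odd constants. All its growing terms sum up to explicit nilpotent shifts of
the wave numbers and frequencies (Theorem 1).
\item After a supersymmetry transformation, these solutions approximate every
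smooth periodic solution of (\ref{smkdv}) with real body, over any finitely
generated Grassmann algebra, and the approximations can be taken exactly periodic
(Theorem 2).
\end{itemize}

Several tools come from earlier work: the dressing method \cite{zs}, the twisted
loop superalgebra of \cite{agz}, Darboux matrices with a matrix spectral
parameter \cite{sakh}, and deformations of the spectral curve that keep the
period \cite{gs}. That fermions add poles to a spectral curve, rather than
handles, was observed in string theory \cite{bksz}.

Section 2 sets up the linear problem. Section 3 gives a BT which inserts resonant
pairs into any classical solution. Theorems 1 and 2 are proved in sections 4 and
5, and section 6 discusses what remains open. One computation is left to the
Appendix.

\section{Linear Problem}
Let $\Lambda$ be a complex Grassmann algebra with finitely many generators and
$\mathfrak m$ its ideal of nilpotent elements. The {\em body} of a quantity is
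its image modulo $\mathfrak m$. Words such as nonzero, distinct and near refer to
bodies. Analytic functions are evaluated at even elements of $\Lambda$ by
Taylor's formula, so analytic identities in complex parameters remain true for
even parameters. All matrices are even supermatrices, and in $3\times3$ matrices
only the third index is odd. We put $(X^\st)_{ab}=-X_{ba}$ if $a$ is odd and $b$
is even, and $(X^\st)_{ab}=X_{ba}$ otherwise. Then $(XY)^\st=Y^\st X^\st$.

Write $\Phi=\ln(g/f)=\phi+\theta\psi$, $v=\phi_x$ and $\ln(fg)=r+\theta\chi$, so
that $\Psi=\psi+\theta v$. Divided by $fg$, the left sides of (\ref{bi}) are
\[
\Phi_t+\Phi_{xxx}+3\Phi_x(\ln fg)_{xx}+\Phi_x^3,\qquad
{\cal D}(\ln fg)_x+({\cal D}\Phi)\Phi_x .
\]
Hence (\ref{bi}) is equivalent to
\begin{gather}
\phi_t+s=0,\quad \psi_t+\psi_{xxx}-3v(v\psi)_x=0,\qquad
s=v_{xx}-2v^3+3v\psi\psi_x,\label{comp}\\
\chi_x=-v\psi,\qquad r_{xx}=\psi\psi_x-v^2.\label{rchi}
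\end{gather}
Equation (\ref{smkdv}) consists of $v_t+s_x=0$ and the equation for $\psi$. We
call a solution {\em classical} if $\psi=0$; then $v$ is an even solution of the
MKdV equation. The substitution $(x,\theta)\to(x+\theta\epsilon,\theta+\epsilon)$,
with $\epsilon$ an odd constant, commutes with ${\cal D}$. It gives the
supersymmetry
\begin{equation}\label{susy}
(v,\psi)\to(v+\epsilon\psi_x,\ \psi+\epsilon v).
\end{equation}

We use the following component version of the spectral problem of \cite{lhz}:
\begin{equation}\label{lax}
Y_x=AY,\qquad Y_t=-BY,\qquad
A=\begin{pmatrix}k&v&\psi\\ v&0&0\\ k\psi&0&0\end{pmatrix},
\end{equation}
where, with $\beta=\psi_{xx}-2v^2\psi$ and $\omega=v\psi_x-v_x\psi$,
\[
B=\begin{pmatrix}
k^3-(v^2-2\psi\psi_x)k& vk^2+v_xk+s&\psi k^2+\psi_xk+\beta\\
vk^2-v_xk+s& v^2k& v\psi k+\omega\\
\psi k^3-\psi_xk^2+\beta k& v\psi k^2-\omega k&2\psi\psi_xk
\end{pmatrix}.
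\]
At $k=0$, the entries $12$ and $13$ of $A_t+B_x=[A,B]$ read $v_t+s_x=0$ and
$\psi_t+\beta_x=v\omega$. So compatibility of (\ref{lax}) implies (\ref{smkdv}).
For a classical solution, (\ref{lax}) splits into the usual $2\times2$ Lax pair
of the MKdV equation and the trivial equation for a constant third component.

Let $e_{ab}$ be the matrix units. Give $k^je_{ab}$ the degree $2j$, raised by one
for $e_{13},e_{23}$ and lowered by one for $e_{31},e_{32}$. Degrees add under
multiplication. Call $X(k)$ {\em admissible} if it is holomorphic at $k=0$ and
$X_{31}(0)=X_{32}(0)=0$. An admissible rational matrix without finite poles has
only terms of nonnegative degree. With $J=\diag(1,-1,1/k)$, define
\[
X^\dagger(k)=J^{-1}X(-k)^\st J=
\begin{pmatrix}X_{11}&-X_{21}&X_{31}/k\\ -X_{12}&X_{22}&-X_{32}/k\\
-kX_{13}&kX_{23}&X_{33}\end{pmatrix},
\]
where the $X_{ab}$ on the right are taken at $-k$. This involution reverses
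products and preserves degree and admissibility. We have $A^\dagger=-A$ and
$B^\dagger=-B$. The next lemma is proved in the Appendix.

\head{Lemma 1}{\it There is exactly one series $\Pi=e_{11}+(\mbox{terms of
negative degree})$ with $\Pi^2=\Pi$ and $\Pi_x=[A,\Pi]$. The matrix $B$ is the
part of $k^3\Pi$ of nonnegative degree.}

\vspace{8pt}
Let $\Sigma\subset\mathbb C$ be a finite set disjoint from $-\Sigma$. Let
${\cal G}$ be the group of admissible rational matrices $G$ with poles only in
$\pm\Sigma$, such that $G^\dagger G=1$ and the expansion of $G-1$ at infinity has
only terms of negative degree. A matrix is {\em regular} at a point if it and its
inverse are holomorphic there.

\head{Lemma 2}{\it Let $Y(k)$ be an invertible meromorphic matrix, given near the
points of $\Sigma$.

{\rm(a)} At most one $G\in{\cal G}$ makes $GY$ regular on $\Sigma$.

{\rm(b)} If the body of $Y$ is regular on $\Sigma$, such a $G$ exists. It is
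obtained from $Y$ by finitely many algebraic operations and extractions of
principal parts.

{\rm(c)} Let $\psi=0$ and $Y_x=(A+b(k)e_{11})Y$, where $b(k)=-b(-k)$ is rational,
vanishes at infinity and has poles only in $\pm\Sigma$. Let $G\in{\cal G}$ depend
smoothly on the variables and make $GY$ regular on $\Sigma$. Then $GY$ solves the
first equation in (\ref{lax}) with the fields
\begin{equation}\label{new}
\tilde v=v+\lim_{k\to\infty}kG_{21},\qquad \tilde\psi=-\lim_{k\to\infty}kG_{13}.
\end{equation}
If $b=0$ and $Y_t=-BY$, then $GY$ solves both equations, and
$(\tilde v,\tilde\psi)$ solves (\ref{smkdv}).}

\pf (a) The quotient $H=G_1G_2^{-1}$ of two such matrices is regular on $\Sigma$.
Since $H^\dagger=H^{-1}$, it is regular on $-\Sigma$ too. So $H-1$ has only terms
of nonnegative degree, and only terms of negative degree. Thus $H=1$.

(b) Let $Y_0$ be the body of $Y$. Start from $G=1$, and suppose that $GY$ is
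holomorphic on $\Sigma$ modulo $\mathfrak m^i$. Let $X$ be the sum of the
principal parts of $GYY_0^{-1}$ on $\Sigma$, with constants added to the entries
$31$ and $32$ to make it admissible. Then $\exp(X^\dagger-X)\in{\cal G}$, and
$\exp(X^\dagger-X)GY$ is holomorphic on $\Sigma$ modulo $\mathfrak m^{i+1}$. After
finitely many steps we reach a holomorphic matrix with body $Y_0$.

(c) The rational matrix $\tilde A=(G_x+GA+bGe_{11})G^{-1}$ equals
$(GY)_x(GY)^{-1}$, so it is holomorphic on $\Sigma$. It is admissible and
$\tilde A^\dagger=-\tilde A$. Hence it has no finite poles and only terms of
nonnegative degree. Its part of degree two is $ke_{11}$. Its part of degree one
is a commutator with $ke_{11}$, so it has only the entries $13$ and $31$. Now
$\tilde A^\dagger=-\tilde A$ forces the shape (\ref{lax}), and the entries $21$
and $13$ of $\tilde AG$ give (\ref{new}). In the same way
$\tilde B=(GB-G_t)G^{-1}$ has only terms of nonnegative degree. It differs from
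$k^3G\Pi G^{-1}$ by terms of negative degree. By Lemma 1, $G\Pi G^{-1}$ is the
series $\Pi$ of the new fields, so $\tilde B$ is their matrix $B$. The
compatibility condition holds near $\Sigma$, hence for all $k$. \hfill$\Box$

\section{B\"acklund Transformation}
Take a classical solution $v$ with tau functions $f_0,g_0$ independent of
$\theta$. Choose even constants $k_1,\dots,k_m$ with $k_j\ne0$ and
$k_i\ne\pm k_j$ for $i\neq j$, and let $\Sigma$ be the set of their bodies. Near
$k_j$, let $y_j=(V_j,U_j)^T$ and $y_j^-$ be a basis of solutions of the
$2\times2$ Lax pair, holomorphic in $k$, and put
\begin{equation}\label{Y}
Y=\begin{pmatrix}y_j&y_j^-&0\\0&0&1\end{pmatrix}.
\end{equation}
For arbitrary odd constants $\xi_j,\eta_j$ set
\[
n_j=\xi_j\eta_j,\qquad N_j=\begin{pmatrix}0&\xi_j\\ \eta_j&0\end{pmatrix},\qquad
K_j=k_j+N_j,
\]
the second index being odd. Since $N_j^2=n_j\diag(1,-1)$ and $N_j^3=0$, a scalar
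function $F$ satisfies
\begin{equation}\label{FK}
F(K_j)=\begin{pmatrix}F+\frac12n_jF''&\xi_jF'\\ \eta_jF'&F-\frac12n_jF''\end{pmatrix}.
\end{equation}
Primes denote $k$-derivatives, here taken at $k_j$. Let $Z_j$ be the $3\times2$
matrix with rows $(1,0)V_j(K_j)$, $(1,0)U_j(K_j)$ and $(0,1)$. Define
\begin{gather*}
Z=(Z_1,\dots,Z_m),\qquad K=\diag(K_1,\dots,K_m),\qquad K^*=-K^\st,\\
Z^*=Z^\st\diag(1,-1,0)+(K^*)^{-1}Z^\st e_{33}.
\end{gather*}
The equation
\begin{equation}\label{syl}
K^*\Omega-\Omega K=Z^*Z
\end{equation}
has a unique solution. Its $2\times2$ blocks are the finite sums
\[
\Omega_{ij}=\sum_{l=0}^4\frac{{\cal N}_{ij}^{\,l}\,(Z^*Z)_{ij}}{(-k_i-k_j)^{l+1}},
\qquad {\cal N}_{ij}Q=N_i^\st Q+QN_j .
\]
Finally, let $C_j(k)$ be the $3\times3$ matrix equal to $k-K_j$ on the indices
$1,3$ and to $1$ on the index $2$.

\head{Proposition}{\it Suppose that $\Omega$ is invertible, and put
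\[
X=Z\Omega^{-1}Z^*,\qquad T=1-Z\Omega^{-1}(K^*)^{-1}Z^*,\qquad\sigma=(-1)^m .
\]
Then the functions $f,g$ determined by
\begin{equation}\label{tau}
fg=f_0g_0\,(1+\sigma\theta X_{23})\Ber\Omega,\qquad
\frac gf=\frac{g_0}{f_0}\,(T_{11}+T_{12})(1-\theta X_{13})
\end{equation}
solve (\ref{bi}), where $\Ber$ is the Berezinian. The corresponding fields are
\begin{equation}\label{fields}
\tilde v=\sigma(v+X_{21}),\qquad \tilde\psi=-X_{13}.
\end{equation}
Up to the sign $\sigma$, they come by (\ref{new}) from the unique $G\in{\cal G}$
for which $GYC_j^{-1}$ is regular at $k_j$ for every $j$.}

\pf We first construct $G$. Let $G_0=1+Z\Omega^{-1}(k-K^*)^{-1}Z^*$. From
(\ref{syl}),
\begin{gather}
G_0^{-1}=1-Z(k-K)^{-1}\Omega^{-1}Z^*,\nonumber\\
G_0Z(k-K)^{-1}=Z\Omega^{-1}(k-K^*)^{-1}\Omega.\label{kill}
\end{gather}
The body of $G_0$ is block diagonal, and by (\ref{syl}) its upper block has
determinant $\prod_j(k-k_j)/(k+k_j)$, which is $\sigma$ at $k=0$. So there are
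unique odd $\gamma_1,\gamma_2$, independent of $k$, for which
$G=(1+\gamma_1e_{31}+\gamma_2e_{32})G_0$ is admissible.

Let $\mathsf P=\diag(1,-1,\dots,1,-1)$. Applying the supertranspose twice changes
the sign of the odd entries. Therefore
\[
(K^*)^\st=-\mathsf PK\mathsf P,\qquad
J^{-1}(Z^*)^\st=\big[Z+e_{33}ZK^{-1}(k-K)\big]\mathsf P .
\]
It follows that near $\Sigma$
\begin{equation}\label{dag}
G^\dagger=H_1+Z(k-K)^{-1}H_2
\end{equation}
with holomorphic $H_1,H_2$. By (\ref{kill}), $GG^\dagger$ is holomorphic on
$\Sigma$. It is invariant under $\dagger$, so it has no finite poles, and
$GG^\dagger=1$ as in Lemma 2(a). Thus $G\in{\cal G}$.

The first and third columns of $YC_j^{-1}$ differ from $Z_j(k-K_j)^{-1}$ by a
matrix holomorphic at $k_j$. So $GYC_j^{-1}$ is holomorphic there by
(\ref{kill}), and its inverse $C_jY^{-1}G^\dagger$ is holomorphic by (\ref{dag}).
Lemma 2(c), applied to $YC_j^{-1}$, shows that $v_1=v+X_{21}$ and
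$\tilde\psi=-X_{13}$ solve (\ref{smkdv}). Conjugation by $J_0=\diag(1,-1,1)$
changes the sign of $v$ in (\ref{lax}) and keeps $\psi$. So (\ref{fields}) is a
solution.

We turn to the tau functions. The part of $G$ of degree $-1$ changes sign under
$\dagger$, which gives $\gamma_1=\tilde\psi$ and $\gamma_2=X_{23}$. Write
$G_{31}=\gamma_1+\gamma/k+\cdots$. In $G_x=\tilde AG-GA$, take the entries $12$,
$31$, $32$ at order $k^0$ and the entry $11$ at order $k^{-1}$:
\begin{align*}
X_{12}&=v-v_1-\tilde\psi\gamma_2,&
\tilde\psi_x&=\tilde\psi X_{11}-\gamma-v\gamma_2,\\
\gamma_{2,x}&=\tilde\psi X_{12}-v\tilde\psi,&
X_{11,x}&=v_1X_{21}+\tilde\psi\gamma-vX_{12}.
\end{align*}
Eliminating $X_{12}$ and $\gamma$, we get
\[
X_{23,x}=-v_1\tilde\psi,\qquad X_{11,x}=v_1^2-\tilde\psi\tilde\psi_x-v^2 .
\]
With $A=ke_{11}+A_0$ we have $Z_x=A_0Z+e_{11}ZK$ and
$Z^*_x=-Z^*A_0-K^*Z^*e_{11}$. Then (\ref{syl}) gives $\Omega_x=-Z^*e_{11}Z$, and
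so $(\ln\Ber\Omega)_x=-X_{11}$. This proves (\ref{rchi}) for the product $fg$ in
(\ref{tau}).

At $k=0$ the vector $e^\phi(1,1,0)^T$, with $e^\phi=g_0/f_0$, solves (\ref{lax}).
The upper $2\times2$ block of $J_0^mG(0)$ lies in $O(1,1)$ because
$G^\dagger G=1$, and its determinant is $1$. So $J_0^mG(0)$ multiplies this vector
by $T_{11}+T_{12}$. The product solves the new linear problem at $k=0$. Hence
$\tilde\phi=\phi+\ln(T_{11}+T_{12})$ satisfies $\tilde\phi_x=\tilde v$ and the
first equation in (\ref{comp}). \hfill$\Box$

\rem For $m=1$ and $\xi_1=\eta_1=0$, formula (\ref{tau}) gives
$f\propto f_0(V_1+U_1)$ and $g\propto g_0(V_1-U_1)$, which is the BT of
\cite{lhz} on a classical solution. When $\xi_j,\eta_j$ are present, $K_j$ cannot
be diagonalized. Such a block carries the two resonant fermion modes at $k_j$ and
$-k_j$.

\section{Theta Function Solutions}
We begin with the classical facts that we need. Let $\Gamma$ be the smooth curve
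$\nu^2=R(E)=\frac14\prod_{i=0}^{2d}(E-E_i)$ of genus $d\ge1$, and put $E=k^2$. Let
$\vartheta$ be its Riemann theta function, with period lattice containing
$\mathbb Z^d$, and let $\Ab$ be the Abel map based at $\infty$. For $l=1,3$, let
$I_l=k^l/2+O(1/k)$ be the normalized Abelian integral with its only pole at
$\infty$, and let $2\pi i\,\mathbf a_l$ be its vector of $b$-periods. Fix a point
$P_0$ over $E=0$. We write $\Ab_j=\Ab(P_j)$, and keep the paths of integration
fixed. With $z=z_0+x\mathbf a_1-t\mathbf a_3$, the Baker--Akhiezer function of the
KdV equation is
\[
p(P;z)=e^{xI_1(P)-tI_3(P)}\,\frac{\vartheta(z+\Ab(P))}{\vartheta(z)} .
\]
It solves $p_{xx}=(k^2/4+u)p$ and $p_t=(2u-k^2)p_x-u_xp$, where
$u=u_0-2\partial_x^2\ln\vartheta(z)$ and $u_0$ is a constant \cite{bbeim,gh}. The
function $\vartheta(z)$ never vanishes identically in $x$ \cite{sw}. A degenerate
case of Fay's identity \cite{fay} reads
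\begin{equation}\label{fay}
p_x(P;z)-p(P;z)\,\partial_x\ln p(Q;z)=c(P,Q)\,p(P;z+\Ab(Q)).
\end{equation}
Here $c(P,Q)$ is a constant multiple of
${\cal E}(P,Q)/{\cal E}(P,\infty){\cal E}(Q,\infty)$, with ${\cal E}$ the prime
form. For finite points it vanishes only at $P=Q$, and to first order.

The Miura map now gives the classical finite-gap solutions \cite{gss}:
\begin{equation}\label{seed}
f_0=e^{-u_0x^2/4}\vartheta(z),\qquad g_0=f_0\,p(P_0;z),\qquad
v(z)=\partial_x\ln p(P_0;z).
\end{equation}
Put $q=2(p_x-vp)/k$, so that $p_x=vp+kq/2$ and $q_x=-vq+kp/2$. The vector
$y=\frac12e^{(kx-k^3t)/2}(p+q,\,p-q)^T$ solves the $2\times2$ Lax pair. By
(\ref{fay}), $y=e^h\hat y$, where
\begin{gather*}
h=x\Big(I_1+\frac k2\Big)-t\Big(I_3+\frac{k^3}2\Big),\qquad
\hat y=\frac12\begin{pmatrix}\hat p+\hat q\\ \hat p-\hat q\end{pmatrix},\\
\hat p=\frac{\vartheta(z+\Ab(P))}{\vartheta(z)},\qquad
\hat q=\frac{2c(P,P_0)}{k}\,\frac{\vartheta(z+\Ab(P)+\Ab_0)}{\vartheta(z+\Ab_0)} .
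\end{gather*}

Choose $k_1,\dots,k_m$ as in section 3, with $R(k_j^2)\neq0$, and points $P_j$
over $k_j^2$. We use $k$ as the coordinate near $P_j$, and take $y_j^-$ from the
other sheet. Denote by $F(z;\xi,\eta)$ the pair (\ref{fields}) computed from
$v(z)$ and $y_j=\hat y$. It does not contain $x$ or $t$ except through $z$. It is
a polynomial in the $\xi_j,\eta_j$, its coefficients are rational in theta
functions and their derivatives, and it is $\mathbb Z^d$-periodic in $z$. Put
\[
\ell_i(k)=\ln\frac{2c(P,P_i)}{k-k_i}.
\]

\head{Theorem 1}{\it For any $d$ and $m$, and any odd constants $\xi_j,\eta_j$,
formula (\ref{tau}) with the data (\ref{seed}) and $y_j=y$ defines a solution of
(\ref{bi}) for generic $(x,t)$. Its fields are
\begin{equation}\label{main}
(\tilde v,\tilde\psi)=F\Big(z_0+x\mathbf a_1-t\mathbf a_3
+\sum_j\delta_j\Ab'(k_j);\ \xi_je^{H_j},\ \eta_je^{-H_j}\Big),
\end{equation}
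where $\delta_j$ and $H_j$ are the linear functions of $x$ and $t$ determined by
\begin{equation}\label{delta}
\delta_j=n_j\tilde h_j'(k_j),\qquad H_j=\tilde h_j(k_j),\qquad
\tilde h_j(k)=h(k)+\sum_{i\ne j}\delta_i\frac{\partial\ell_i(k)}{\partial k_i}.
\end{equation}}

The equations for the $\delta_j$ are linear, with a matrix equal to the identity
modulo the $n_j$. Finitely many iterations solve them.

\pf Let $F[z;k_j,\xi_j,\eta_j;h_j]$ be the pair (\ref{fields}) computed from
$v(z)$ and $y_j=e^{h_j(k)}\hat y$, for arbitrary holomorphic germs $h_j$. We must
rewrite the case $h_j=h$. This takes three steps.

\step{Step 1: blocks without odd constants.} Let $\xi_1=\eta_1=0$. The matrix of
the Proposition for this block alone is
\[
G_1=\diag\left(1-\frac{2k_1}{k+k_1}\,\frac{y_1\,(V_1,-U_1)}{V_1^2-U_1^2},\ \
\frac{k-k_1}{k+k_1}\right).
\]
Let $p_1,q_1$ be the values of $p,q$ at $P_1$. Then $(k+k_1)G_1$ replaces $p$ and
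$q$ by
\begin{align*}
kp-k_1qp_1/q_1&=2(q_x-qq_{1,x}/q_1)=2c(P,P_1)\,q(P;z+\Ab_1),\\
kq-k_1pq_1/p_1&=2(p_x-pp_{1,x}/p_1)=2c(P,P_1)\,p(P;z+\Ab_1),
\end{align*}
where we used (\ref{fay}). Since $J_0$ exchanges $p$ and $q$, on both sheets we
have
\begin{equation}\label{triv}
J_0G_1\begin{pmatrix}y(P;z)\\0\end{pmatrix}
=\frac{2c(P,P_1)}{k+k_1}\begin{pmatrix}y(P;z+\Ab_1)\\0\end{pmatrix},
\end{equation}
and the new field is $v(z+\Ab_1)$. By Lemma 2(a), the matrix for all $m$ blocks is
$G_1$ followed by the matrix for the other blocks, built from $G_1Y$. Scalar
factors regular at $k_j$ do not matter, so we may divide $G_1Y$ by
$(k-k_1)/(k+k_1)$ near $k_2,\dots,k_m$. Hence
\begin{equation}\label{drop}
\parbox{0.85\textwidth}{if $\xi_1=\eta_1=0$, block $1$ may be deleted, provided
that $z$ is replaced by $z+\Ab_1$ and each other $h_j$ by $h_j+\ell_1$.}
\end{equation}

This also settles the invertibility of $\Omega$. Its body splits into the Cauchy
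type matrix $1/[k_i(k_i+k_j)]$, which is invertible, and the matrix
$-(V_iV_j-U_iU_j)/(k_i+k_j)$, where $y_j$ is evaluated at $k_j$. The Schur
complement of the first entry of the latter is the same matrix built from the
vectors $G_1y_j$. That first entry is a nonzero multiple of $p_1q_1$. So $\Omega$
is invertible whenever $\vartheta$ is nonzero at $z+\Ab_1+\dots+\Ab_j$ and at
$z+\Ab_0+\Ab_1+\dots+\Ab_j$ for $0\le j\le m$. For each $t$ this excludes only a
discrete set of $x$, and the first assertion follows from the Proposition.

\step{Step 2: two invariances.} We claim that $F[\,\cdot\,]$ is unchanged by
\begin{equation}\label{inv1}
(k_j,\xi_j,\eta_j,h_j)\to
\big(k_j+n_jh_j'(k_j),\ \xi_je^{h_j(k_j)},\ \eta_je^{-h_j(k_j)},\ 0\big).
\end{equation}
Let $\hat K_j$ be the block with the new parameters, and let $Q$ be the matrix
with rows $(1,0)$ and $(0,1)e^{-h_j(K_j)}$. Using (\ref{FK}) one checks, row by
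row, that $QK_j=\hat K_jQ$. Put $M=e^{-h_j(K_j)}Q^{-1}$. Then
$M^{-1}K_jM=\hat K_j$, and $Z_jM$ is the matrix $Z_j$ built from $\hat y$ and
$\hat K_j$. A change $(Z,K)\to(ZM,M^{-1}KM)$ sends $Z^*$ to $M^\st Z^*$ and
$\Omega$ to $M^\st\Omega M$. It leaves $X$ unchanged, which proves the claim.

Next let $\delta$ be an even multiple of $n_j$, so that
$\delta^2=\delta\xi_j=\delta\eta_j=0$. We claim that the change
$k_j\to k_j+\delta$ has the same effect as
\begin{equation}\label{inv2}
z\to z+\delta\Ab'(k_j),\qquad
h_i\to h_i+\delta\,\frac{\partial\ell_j}{\partial k_j}\quad(i\ne j).
\end{equation}
Each of the two changes adds to $F[\,\cdot\,]$ a multiple of $\delta$, and its
coefficient may be evaluated at $\xi_j=\eta_j=0$. There the two coefficients agree
by (\ref{drop}).

\step{Step 3: summation.} Write $k_j=(k_j-\delta_j)+\delta_j$, and apply
(\ref{inv2}) for $j=1,\dots,m$ in turn. Since $\delta_j^2=0$, we obtain
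\[
F[z;k_j,\xi_j,\eta_j;h]=
F\Big[z+\sum_j\delta_j\Ab'(k_j);\ k_j-\delta_j,\xi_j,\eta_j;\ \tilde h_j\Big].
\]
Now apply (\ref{inv1}) to each block. By (\ref{delta}), the point $k_j-\delta_j$
returns to $k_j$, and the odd constants become $\xi_je^{H_j}$ and
$\eta_je^{-H_j}$. This is (\ref{main}). \hfill$\Box$

\rem For $m=1$ the wave vector $\mathbf a_1$ is shifted by
$\xi_1\eta_1(I_1'+\frac12)\Ab'$, and $\mathbf a_3$ by
$\xi_1\eta_1(I_3'+\frac32k^2)\Ab'$, both evaluated at $k_1$. In general, all
polynomial growth of the Grassmann components comes from expanding such shifts.

\rem The proof works equally when germs independent of $x$ and $t$ are added to
$h$ near the $k_j$. This adds constants to $\delta_j$ and $H_j$. So multiplying
the $y_j$ by regular factors independent of $x$ and $t$ only changes $z_0$,
$\xi_j$ and $\eta_j$ in (\ref{main}).

\vspace{8pt}
By a {\em theta solution} we mean a solution (\ref{main}), with $E_i$, $k_j$ and
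$z_0$ even elements of $\Lambda$, followed by a transformation (\ref{susy}).

\section{Periodic Solutions}
\head{Theorem 2}{\it Let $(v,\psi)$ be a smooth $\Lambda$-valued solution of
(\ref{smkdv}) on $\mathbb R^2$ which has period $L$ in $x$ and a real body. Then
there is a sequence of theta solutions, real analytic on $\mathbb R^2$ and of
period $L$ in $x$, which converges to $(v,\psi)$ with all derivatives, uniformly
for bounded $t$.}

\vspace{8pt}
We will use two more classical results. In the first, $A$ and $\dagger$ are
restricted to the upper $2\times2$ block.

(C1) Suppose that $v(x)$ admits a traceless polynomial matrix
$M=\frac12k^{2d+1}\diag(1,-1)+\cdots$ with $M_x=[A,M]$, $M^\dagger=-M$ and
$-\det M=R(k^2)$, where $R$ has simple zeros and $R(0)\neq0$. Then $v$ has the
form (\ref{seed}), the vectors $y$ on the two sheets are the eigenvectors of $M$,
and $z_0$ depends locally holomorphically on $M$. Conversely, (\ref{seed}) admits
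such an $M$. This is the finite-gap theorem for $u=v^2+v_x$ \cite{gh,gss}: in the
basis $p,q$, the upper right entry of $M$ is $k/2$ times the polynomial in $k^2$
whose zeros give the Dirichlet divisor of $u$. By the holomorphic dependence, (C1)
also holds for even $v$.

(C2) On the real periodic potentials $u$ in a Sobolev space $H^l$, the mean value
and the Birkhoff coordinates $(x_n,y_n)_{n\ge1}$ define a bi-analytic map onto the
product of $\mathbb R$ and a weighted $\ell^2$ space. The $n$th gap of
$-\partial_x^2+u$ is closed exactly when $x_n=y_n=0$ \cite{kp}.

\vspace{4pt}{\em Proof of Theorem 2}: The body $v_0$ solves the real MKdV
equation, whose periodic flow is continuous in $C^\infty$ \cite{bourgain}. Every
other Grassmann component $\zeta$ satisfies a linear equation whose left side is
\[
\zeta_t+\zeta_{xxx}-6(v_0^2\zeta)_x\qquad\mbox{or}\qquad
\zeta_t+\zeta_{xxx}-3v_0(v_0\zeta)_x ,
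\]
and whose right side is a differential polynomial in components of lower order.
As $v_0$ is real, the usual $H^l$ energy estimates apply. By induction on the
order, smooth periodic solutions depend continuously on their data in $C^\infty$.
It is therefore enough to approximate $(v,\psi)$ at $t=0$ in each $C^l$ norm.

\step{Step 1: fermion modes.} Consider the system
\begin{equation}\label{zs}
V_x=kV+v_0U,\qquad U_x=v_0V .
\end{equation}
We may assume that it has no nonzero periodic solution for
$k\in(2\pi i/L)\mathbb Z$. Indeed, for each such $k$ the existence of one is an
analytic condition on $v_0$, which fails for small nonzero constants. So the
potentials we keep are dense by Baire's theorem. The case $k=0$ shows that $v_0$
has nonzero mean.

The first component of a periodic solution of (\ref{zs}) is orthogonal to $v_0$.
These first components are exactly the eigenfunctions of
\[
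V\mapsto\mathrm{pr}\big(V_x-v_0\,\partial_x^{-1}(v_0V)\big)
\]
on the orthogonal complement of $v_0$ in $L^2$, where $\mathrm{pr}$ is the
projection onto that complement. The constant of integration in $U$ accounts for
the projection. This operator is skew-adjoint with compact resolvent. It differs
from $\partial_x$ by an operator bounded in every $H^l$, so the eigenfunction
expansions of smooth functions converge in $C^\infty$.

At an eigenvalue $k$, the Floquet multipliers of (\ref{zs}) are $1$ and
$e^{kL}\ne1$. The eigenvalues are therefore simple and nonzero. Denote them by
$\pm k_j^0$, with $\mathrm{Im}\,k_j^0>0$, and the periodic solutions at $k_j^0$ by
$(V_j^0,U_j^0)$. We conclude that
\begin{equation}\label{span}
v_0,\ V_j^0,\ \overline{V_j^0}\quad(j\ge1)\quad
\mbox{span a dense subspace of periodic $C^\infty$.}
\end{equation}

Fix $m$. For an even periodic potential $w$ near $v_0$, and $k$ near
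$k_1^0,\dots,k_m^0$, there is a basis $y_j,y_j^-$ of Floquet solutions with
multipliers $e^{L\mu_+},e^{L\mu_-}$. It is analytic in $(w,k)$, and
$\mu_++\mu_-=k$. At $(v_0,k_j^0)$ we choose $\mu_+=0$ and $y_j=(V_j^0,U_j^0)^T$.
At that point $\varrho_j=|V_j^0|^2-|U_j^0|^2$ is independent of $x$, and
(\ref{zs}) gives
\[
\big[(\overline{V_j^0},-\overline{U_j^0})\,\partial_ky_j\big]_x=|V_j^0|^2 .
\]
Integrating over a period, and using $\mu_+'-\mu_-'=2\mu_+'-1$, we find
\begin{equation}\label{nondeg}
L\varrho_j\mu_+'=\int_0^L|V_j^0|^2dx,\qquad
L\varrho_j(\mu_+'-\mu_-')=\int_0^L\big(|V_j^0|^2+|U_j^0|^2\big)dx .
\end{equation}
So $\varrho_j$, $\mu_+'$ and $\mu_+'-\mu_-'$ are nonzero. The row
$(\overline{V_j^0},-\overline{U_j^0})$ annihilates $y_j^-$, because their product
is constant in $x$ and has multiplier $e^{kL}\neq1$.

\step{Step 2: periodic insertion of resonant pairs.} The wave number shifts in
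Theorem 1 spoil periodicity, and we compensate for them by deforming the spectral
parameter. Let $k_j$ be near $k_j^0$, let $\alpha_j,\beta_j,\tau_j$ be even
multiples of $n_j$, and put
\begin{gather*}
b_j=\frac1{k-k_j}+\frac1{k+k_j},\qquad \kappa(k)=k+\sum_j\alpha_jb_j,\\
\Delta=\sum_j\diag(\beta_j,\beta_j,\tau_j)\,b_j .
\end{gather*}
Let $Y(x,k)$ be the matrix (\ref{Y}) for $w$. Let $\hat C_j$ be $1-N_j/(k-k_j)$ on
the indices $1,3$ and $1$ on the index $2$; its body is the identity. By Lemma 2
there is a unique $G(x)\in{\cal G}$ for which $GY(x,\kappa(k))\hat C_j^{-1}$ is
regular at each $k_j$. It defines fields $(\tilde v,\tilde\psi)$ by (\ref{new}),
with $w$ in place of $v$.

We have $e^{L\Delta}\in{\cal G}$, and near $k_j$
\[
e^{L\Delta}\,Y(x+L,\kappa)=Y(x,\kappa)\,e^{L\diag(\omega_+,\omega_-,\omega_3)},
\]
where $\omega_\pm=\mu_\pm(\kappa)+\sum_i\beta_ib_i$ and
$\omega_3=\sum_i\tau_ib_i$. Suppose that
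\begin{equation}\label{cond}
\hat C_j\diag(\omega_+,\omega_-,\omega_3)\hat C_j^{-1}
\quad\mbox{is holomorphic at $k_j$ for every $j$.}
\end{equation}
Then Lemma 2(a) gives $G(x+L)=G(x)e^{L\Delta}$, and so $\tilde v$ and $\tilde\psi$
are periodic.

To solve (\ref{cond}), put $\varphi_j=\omega_+-\omega_3$ near $k_j$. On the
indices $1,3$ the matrix in (\ref{cond}) equals
\[
\omega_3+\frac{n_j\varphi_j}{(k-k_j)^2}+
\varphi_j\begin{pmatrix}1&\xi_j/(k-k_j)\\-\eta_j/(k-k_j)&0\end{pmatrix}.
\]
So it suffices that $\omega_-$ and $\varphi_j$ be holomorphic, that
$\varphi_j(k_j)=0$, and that $\tau_j+n_j\varphi_j'(k_j)=0$. Since $\alpha_j^2=0$,
the function $\mu_\pm(\kappa)$ has at most a simple pole at $k_j$. Its residue is
$\alpha_j\mu_\pm'(\kappa_j)$, where $\kappa_j$ is the value at $k_j$ of
$\kappa-\alpha_j/(k-k_j)$. We therefore set
\[
\alpha_j=n_j\hat\alpha_j,\qquad \beta_j=-\alpha_j\mu_-'(\kappa_j),\qquad
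\tau_j=\alpha_j(\mu_+'-\mu_-')(\kappa_j),
\]
and are left with the following equations for the $k_j$ and $\hat\alpha_j$:
\[
\varphi_j(k_j)=0,\qquad
\hat\alpha_j(\mu_+'-\mu_-')(\kappa_j)+\varphi_j'(k_j)=0 .
\]
Modulo the $n_i$ they become $\mu_+(k_j)=0$ and
$\hat\alpha_j(\mu_+'-\mu_-')+\mu_+'=0$. By (\ref{nondeg}) the Jacobian is
invertible. The implicit function theorem gives a solution which is analytic in
$w$ and polynomial in the $n_i$.

Let ${\cal F}(w;\xi,\eta,\epsilon)$ be the resulting periodic pair, followed by
(\ref{susy}). It is analytic in $w\in H^l$ and polynomial in the odd constants,
and ${\cal F}(w;0,0,0)=(w,0)$. Adding a block with $\xi_j=\eta_j=0$ does not
change it.

\step{Step 3: approximation by ${\cal F}$.} We compute the terms of ${\cal F}$
linear in the odd constants, at $w=v_0$. To this order $\kappa=k$ and
$G=1+X^\dagger-X$, with $X$ as in the proof of Lemma 2(b). By the end of Step 1,
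\[
X_{13}=\sum_j\frac{\xi_jV_j^0}{k-k_j^0},\qquad
X_{31}=\sum_j\frac{\eta_j\overline{V_j^0}}{\varrho_j}
\Big(\frac1{k-k_j^0}+\frac1{k_j^0}\Big).
\]
So the linear part of the odd field is
\begin{equation}\label{lin}
\epsilon v_0+\sum_j\Big(\xi_jV_j^0-\frac{\eta_j}{\varrho_jk_j^0}\overline{V_j^0}\Big).
\end{equation}

Start from $w=v_0$, $m=0$, $\epsilon=0$, and proceed by induction on the degree
$i$ in the generators of $\Lambda$. A change of degree $i$ in the arguments of
${\cal F}$ does not affect the components of lower degree. In degree $i$ it acts
through the derivative of ${\cal F}$ at $(v_0;0,0,0)$. For even $i$ we match the
component of $v$ exactly by changing $w$. For odd $i$ we match the component of
$\psi$ as closely as we like by (\ref{span}) and (\ref{lin}), increasing $m$ if
necessary. After finitely many steps, ${\cal F}(w;\xi,\eta,\epsilon)$ is as close
to $(v,\psi)$ in $C^l$ as we wish.

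Now keep $m$ and the odd constants fixed. Since $v_0$ has nonzero mean,
$\partial_x+2v_0$ is invertible on periodic functions. So the Miura map
$w\mapsto w^2+w_x$ is bi-analytic near $v_0$. Extend it and the map in (C2) to
even arguments. Set the Birkhoff coordinates of $w^2+w_x$ with $n>d$ equal to
zero, and perturb the body slightly so that the first $d$ gaps are open. For large
$d$ this changes $w$, and hence ${\cal F}$, arbitrarily little in any given $H^l$.
The real potentials with exactly these gaps open form an analytic manifold, on
which the periodic matrix $M$ of (C1) is analytic. Thus we may assume that $w$
admits such an $M$. We have $R(0)\ne0$ and $R(k_j^2)\neq0$, because the Floquet
multipliers at these points are distinct.

\step{Step 4: identification with a theta solution.} Factor $G=G_2G_1$, where
$G_1\in{\cal G}$ makes $Y_1=G_1Y(x,\kappa)$ regular. The construction in Lemma
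2(b) shows that $G_1$ is block diagonal with last entry $1$. So $Y_1$ has the form
(\ref{Y}) for a classical potential $w_1$ with the same body as $w$.

The rational function $R(\kappa(k)^2)$ has body $R(k^2)$. Let $R_1$ be the
polynomial, with the same leading coefficient as $R$, whose zeros are the
nilpotent shifts of the $E_i$ at which this function of $k^2$ vanishes. Taking a
square root by the binomial series, we get
\[
R(\kappa^2)=\rho(k)^2R_1(k^2).
\]
Here $\rho(k)=\rho(-k)$ is rational with body $1$, has poles only in $\pm\Sigma$,
and tends to $1$ at infinity. On the upper block put
$M_1=\rho^{-1}G_1M(\kappa)G_1^{-1}$. Floquet solutions are eigenvectors of $M$.
Hence near $\Sigma$ the first two columns of $Y_1$ are eigenvectors of $M_1$, with
the holomorphic eigenvalues $\pm\sqrt{R_1(k^2)}$. So $M_1$ is holomorphic on
$\Sigma$, and also on $-\Sigma$ because $M_1^\dagger=-M_1$. It is therefore a
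polynomial, and it satisfies the hypotheses of (C1) for $w_1$. We conclude that
$w_1$ has the form (\ref{seed}) on the curve $\nu^2=R_1(E)$. The columns of $Y_1$
are the vectors $y$ on the two sheets, up to regular factors independent of $x$.
Let $P_j$ be the point belonging to the first column.

Extend $w_1$ and $Y_1$ to all $t$ by the formulas of section 4. The body of $w_1$
is a smooth real finite-gap solution, so $w_1$ and $Y_1$ are real analytic on
$\mathbb R^2$. Let $G_2(x,t)\in{\cal G}$ make $G_2Y_1\hat C_j^{-1}$ regular. By
Lemma 2(b,c) it gives a solution of (\ref{smkdv}), real analytic on $\mathbb R^2$,
whose initial value is ${\cal F}(w;\xi,\eta,0)$. All its $t$-derivatives are
periodic at $t=0$, by the equation. So it is periodic for all $t$.

Finally, let $Y_2$ be the matrix (\ref{Y}) on the same curve, with $z_0$ replaced
by $z_0-\sum_{j\ge1}\Ab_j$. Let $G_3$ be the product of the $m$ transformations
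(\ref{triv}) that lead from this solution to $w_1$. Near $k_j$ they give
\[
G_3Y_2=Y_1\,\Delta_j\diag(k-k_j,1,k-k_j),
\]
where $\Delta_j$ is diagonal, regular and independent of $x$ and $t$. Since
$C_j=\hat C_j\diag(k-k_j,1,k-k_j)$, the matrix
\[
G_2G_3\,(Y_2\Delta_j^{-1})\,C_j^{-1}=G_2Y_1\hat C_j^{-1}
\]
is regular. By Lemma 2(a), $G_2G_3$ is $J_0^m$ times the matrix of the
Proposition for $Y_2$, with the $y_j$ multiplied by regular factors independent of
$x$ and $t$. By the second remark of section 4, our solution has the form
(\ref{main}). The transformation (\ref{susy}) preserves periodicity and
analyticity, and gives the required theta solution. \hfill$\Box$

\section{Conclusion and Discussion}
We have solved the bilinear system of \cite{lhz} in theta functions for every
genus and any number of fermion modes, to all orders in the Grassmann generators.
The fermions enter through $2\times2$ spectral blocks with odd entries, and their
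resonance amounts to the frequency shifts (\ref{delta}). By Theorem 2 this family
is large enough to approximate all smooth periodic solutions with real body.

Some questions remain. The bodies of our approximations are real, but we have not
imposed a reality condition on their nilpotent parts. The argument also uses the
skew-adjointness in section 5, so it does not cover the focusing equation
obtained from $\Psi\to i\Psi$. Lastly, the $n_j$ and $H_j$ behave like fermionic
actions and angles. A limit $m\to\infty$ of the map ${\cal F}$ might give global
action-angle variables, but that would need estimates uniform in $j$, which we
have not proved.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Proof of Lemma 1}
Suppose that two such series differ, and let $X$ be the part of highest degree in
their difference. The differential equation gives $[e_{11},X]=0$, and $\Pi^2=\Pi$
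gives $e_{11}X+Xe_{11}=X$. Together these force $X=0$, which proves uniqueness.

For existence, we seek $y=(1,a,b)^T$ with $y_x=(A-\lambda)y$. This means
\begin{equation}
\lambda=k+va+\psi b,\qquad a_x+\lambda a=v,\qquad b_x+\lambda b=k\psi .
\end{equation}
These equations determine $a$ and $b$ recursively:
\begin{align}
a&=\frac vk-\frac{v_x}{k^2}+\frac{v_{xx}-v^3+v\psi\psi_x}{k^3}+O(k^{-4}),\\
b&=\psi-\frac{\psi_x}k+\frac{\psi_{xx}-v^2\psi}{k^2}+O(k^{-3}).
\end{align}
Since $A^\dagger=-A$, the row $y^\dagger=(1,-a(-k),b(-k)/k)$ satisfies
$y^\dagger_x=-y^\dagger(A+\lambda(-k))$. Hence
\begin{equation}
\Pi=\frac{y\,y^\dagger}{y^\dagger y},\qquad
y^\dagger y=1+\frac{v^2-2\psi\psi_x}{k^2}+O(k^{-4}),
\end{equation}
has the required properties. Multiply out $k^3\Pi$, keep its polynomial part, and
drop the constant terms of the entries $31$ and $32$. The result is the matrix $B$
of section 2.

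\end{document}
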